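\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\title{Total Cartier index of a numerically bounded family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We bound log canonical thresholds, local volumes and Cartier indices on an $\epsilon$-lc projective pair in terms of intersection numbers of an ample $\Qq$-divisor. No condition is imposed on its denominators, so the bounds are uniform on many unbounded families.
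\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\mathbb{C}$. A pair $(X,B)$ consists of a normal variety $X$ and an effective $\Qq$-divisor $B$ such that $K_X+B$ is $\Qq$-Cartier. Subvarieties are closed and irreducible, and need not be normal.

The \emph{total Cartier index} of $X$ is the least common multiple of the Cartier indices of its $\Qq$-Cartier Weil divisors. Han and Jiang bounded it on any bounded family of varieties of klt type, and asked whether it is bounded on klt Calabi--Yau varieties of a given dimension \cite[Theorem~1.2, Problem~4.9]{HJ25}. These varieties do not form a bounded family, so one wants estimates that do not use a parameter space.

\begin{defn}\label{defn: numerical}
Let $(X,B)$ be a projective pair and let $x\in X$ be a closed point. A \emph{numerical polarization at $x$} is an ample $\Qq$-divisor $L$ such that
\begin{enumerate}
\item $L-(K_X+B)$ is nef, and
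\item $L^{\dim Z}\cdot Z\geq 1$ for every subvariety $Z\subseteq X$ containing $x$.
\end{enumerate}
A collection of projective pairs of dimension $n$ is \emph{numerically bounded} if there is a number $V$ such that every member has, at every closed point, a numerical polarization $L$ with $L^n\leq V$.
\end{defn}

The denominators of $L$ are arbitrary. For this reason a numerically bounded collection is in general not bounded, see Example~\ref{ex: Kummer}. Our main result says that its singularities are nevertheless under control.

\begin{thm}\label{thm: main}
For every positive integer $n$ and every $\epsilon>0$ there is a constant $C$ with the following property. Let $(X,B)$ be a projective $\epsilon$-lc pair of dimension $n$, let $L$ be a numerical polarization at a closed point $x$, and put $N=(C\cdot L^n)^{3\cdot n!}$. Then
\begin{enumerate}
\item $\lct_x(X,B;D)\geq 1/N$ for every effective $\Qq$-divisor $D\sim_\Qq L$;
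\item the local volume satisfies $\hvol(x,X,B)\geq 1/N^n$;
\item every $\Qq$-Cartier Weil divisor has Cartier index at most $(nN)^n$ at $x$.
\end{enumerate}
In particular, the total Cartier index is bounded on any numerically bounded collection of $\epsilon$-lc pairs.
\end{thm}

The closest earlier results are Birkar's lower bound for log canonical thresholds of linear systems \cite[Theorem~1.8]{Bir21} and the index bound of Han, Liu and Qi \cite[Theorem~1.10]{HLQ23}. Both concern varieties with a very ample divisor of bounded degree. For integral polarizations see \cite{Bir23}, for models in a general type MMP see \cite{HQZ25}, and for bounded families with rational singularities see \cite[\S3.3]{LGS26}. Ample classes of volume one on Calabi--Yau varieties are used by K.~Xu \cite{Xu26} to study Picard and Hodge numbers. The passage from (1) to (2) and (3) is known, see \cite{XZ21,HLQ23,HQZ25}. What is new is (1).

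For a prime divisor $E$ over $X$, write $A(E)=A_{X,B}(E)$ for its log discrepancy and put
\[
T(E)=\sup\{\ord_E(D)\mid 0\leq D\sim_\Qq L\}.
\]
We write $\ell$ for length. The proof of Theorem~\ref{thm: main} rests on the following key lemma.

\begin{lem}\label{lem: key}
Let $(X,B)$ be a projective klt pair of dimension $n$ and let $L$ be a numerical polarization at some point. Let $E$ be a prime divisor over $X$ whose center $Z$ has codimension $c$, and let $(R,\mm)$ be the local ring of $X$ at the generic point of $Z$. Let $g_1,\dots,g_c$ be a system of parameters of $R$ with $\ord_E(g_i)\geq\beta>0$ for all $i$. Then for every integer $\tau\geq (2n^2+1)T(E)+A(E)$,
\[
\frac{\tau}{\ord_E(\mm)}\leq\left(\frac{4\tau}{\beta}\right)^c\ell\big(R/(g_1,\dots,g_c)\big).
\]
\end{lem}

We prove Lemma~\ref{lem: key} in positive characteristic. There the Frobenius push-forward of a large Cartier multiple of $L$ is a vector bundle which plays the role of a bounded multiple of $L$. We generate it at a general point as in \cite{MS14}, and take a determinant in the spirit of the Wronskians of \cite{SV86}. The parameters $g_i$ are supplied by the minimal model program.

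The $\epsilon$-lc hypothesis is used only through the Cartier divisor conjecture of Birkar and Shokurov, proved in the recent preprint \cite{OAI26}. Theorem~\ref{thm: threshold} is a version of Theorem~\ref{thm: main}(1) for all klt pairs which has explicit constants and is independent of \cite{OAI26}.

For Calabi--Yau varieties the first condition in Definition~\ref{defn: numerical} is automatic, and we get a scale invariant statement. Let $\varepsilon(L,x)$ be the Seshadri constant of $L$ at $x$, and put
\[
\sigma(X,x)=\sup_{L\text{ ample}}\frac{\varepsilon(L,x)}{(L^n)^{1/n}}\in(0,1].
\]

\begin{cor}\label{cor: CY}
For every positive integer $n$ there is a constant $C'$ with the following property. Let $f\colon Y\to X$ be a birational morphism of projective klt varieties of dimension $n$ with $K_X\equiv0$ and $K_Y\equiv 0$, for instance the identity. Then every $\Qq$-Cartier Weil divisor on $Y$ has Cartier index at most
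\[
C'\cdot\sigma(X,f(y))^{-3n^2\cdot n!}
\]
at each closed point $y\in Y$.
\end{cor}

This falls short of a full answer to \cite[Problem~4.9]{HJ25}, because we do not prove a lower bound for $\sigma$. It shows that a large index can occur only at a point where every polarization of volume one has a small Seshadri constant.

\section{Minimal model program}

We follow the terminology of \cite{KM98,BCHM10}. The first lemma is a pointwise form of the usual argument with the length of extremal rays, which also appears in \cite[\S2]{HJ25}.

\begin{lem}\label{lem: free}
Let $f\colon Y\to X$ be a birational morphism of normal projective varieties of dimension $n$. Let $(Y,\Delta)$ be a $\Qq$-factorial klt pair such that $K_Y+\Delta$ is nef over $X$. Let $x\in X$ be a closed point and let $L$ be an ample $\Qq$-divisor on $X$ which has degree at least $1$ on every curve through $x$. Then $|m(K_Y+\Delta+3nf^*L)|$ has no base point on $f^{-1}(x)$ for sufficiently divisible $m>0$.
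\end{lem}

\begin{proof}
Put $\Sigma=f^{-1}(x)$. Choose an effective $G\sim_\Qq 3nf^*L$ such that $(Y,\Delta+G)$ is klt, and run a $(K_Y+\Delta+G)$-MMP with scaling of an ample divisor. As $G$ is big, it ends with a Mori fiber space or a good minimal model \cite[Corollaries~1.4.2 and~3.9.2]{BCHM10}. It suffices to show that no extremal contraction in this program, including one of fiber type, contracts a curve meeting $\Sigma$. For then the program ends with a good minimal model and is an isomorphism near $\Sigma$.

Suppose otherwise, and let $Y_i$ be the first model with such a contraction. Then $Y\dashrightarrow Y_i$ is an isomorphism near $\Sigma$. Let $\mathcal R$ be the extremal ray, let $y\in\Sigma$ lie on a contracted curve, and let $\Delta_i$ and $L_i$ be the push-forwards of $\Delta$ and $f^*L$. The pair $(Y_i,\Delta_i)$ is klt.

On a common resolution, the pull-back of $L_i$ minus the pull-back of $f^*L$ is effective by the negativity lemma, and it is zero over a neighborhood of $\Sigma$. So for every curve $\Gamma\subseteq Y_i$ through $y$, with strict transform $\Gamma'\subseteq Y$, we have
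\begin{equation}\label{eq: degree}
L_i\cdot \Gamma\geq f^*L\cdot \Gamma'\geq0.
\end{equation}
Since $K_{Y_i}+\Delta_i+3nL_i$ is negative on $\mathcal R$, so is $K_{Y_i}+\Delta_i$.

By \cite[Theorem~1]{Kaw91}, each component of the exceptional locus is covered by contracted curves $\Gamma$ with $-(K_{Y_i}+\Delta_i)\cdot\Gamma\leq 2n$. Specializing them and taking a component, we find such a curve through $y$. It satisfies $3nL_i\cdot\Gamma<2n$, so $f^*L\cdot\Gamma'<1$ by \eqref{eq: degree}. The assumption on $L$ now forces $\Gamma'\subseteq\Sigma$. But then
\[
(K_{Y_i}+\Delta_i)\cdot\Gamma=(K_Y+\Delta)\cdot\Gamma'\geq0,
\]
a contradiction.
\end{proof}

The next lemma turns one very singular divisor into a system of parameters. It serves the same purpose as Demailly's self-intersection inequality on manifolds \cite{Dem92}.

\begin{lem}\label{lem: parameters}
Let $(X,B)$ be a projective klt pair of dimension $n$ and let $L$ be a numerical polarization at $x$. Let $0\leq D\sim_\Qq\lambda L$ with $0<\lambda\leq1$. Let $Z$ be an irreducible component of $\Nklt(X,B+D)$ which contains $x$ and has codimension $c$, and let $R$ be the local ring at its generic point. Let $E$ be a prime divisor over $X$ with center $Z$ such that
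\[
b:=\ord_E(D)-A_{X,B}(E)>0.
\]
Then there are an integer $m>0$ and a system of parameters $g_1,\dots,g_c$ of $R$ such that
\[
\ord_E(g_i)\geq mb\quad\text{for all }i,\qquad \ell\big(R/(g_1,\dots,g_c)\big)\leq m^c(3n+2)^cL^n.
\]
\end{lem}

\begin{proof}
Take a log resolution $\pi\colon W\to X$ of $(X,B+D)$ and write
\[
\pi^*(K_X+B+D)=K_W+\Delta_W+F_W,
\]
where $\Delta_W$ collects the components with coefficients in $(0,1)$ and $F_W$ collects the others. Then $(W,\Delta_W)$ is klt, $\pi_*F_W\geq0$, and the positive part of $F_W$ lies over $\Nklt(X,B+D)$.

Let $f\colon Y\to X$ be a $\Qq$-factorial minimal model of $(W,\Delta_W)$ over $X$ \cite[Theorem~1.2]{BCHM10}, and let $\Delta$ and $F$ be the push-forwards of $\Delta_W$ and $F_W$. We have
\[
K_Y+\Delta+F=f^*(K_X+B+D).
\]
As $-F$ is nef over $X$ and $f_*F\geq0$, the negativity lemma gives $F\geq0$. Hence $f(\Supp F)\subseteq\Nklt(X,B+D)$. Moreover
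\[
\ord_E(F)=A_{Y,\Delta}(E)-A_{X,B+D}(E)>b.
\]

Put $M=K_X+B+D+3nL$. By Lemma~\ref{lem: free}, there is $m>0$ such that $mM$ and $mF$ are Cartier and $|m(f^*M-F)|$ is free over a neighborhood of $x$. Let $\Lambda\subseteq|mM|$ be the linear system of divisors whose pull-backs contain $mF$. Every member of $\Lambda$ has order at least $mb$ along $E$. Near $x$, the base locus of $\Lambda$ lies in $\Nklt(X,B+D)$. So the base ideal of $\Lambda$ in $R$ is primary to the maximal ideal, and the local equations $g_1,\dots,g_c$ of general members $G_1,\dots,G_c\in\Lambda$ form a system of parameters. They are a regular sequence, since klt singularities are Cohen--Macaulay.

Let $\zeta_0=[X]$. For $i\geq 1$, let $\zeta_i$ be the part of the cycle of the scheme $G_1\cap\dots\cap G_i$ formed by the components containing $Z$. Then $G_i$ meets $\zeta_{i-1}$ properly and $G_i\cdot\zeta_{i-1}-\zeta_i$ is effective \cite[Lemma~1.7.2]{Ful98}. Since $L$ and $(3n+2)L-M$ are nef,
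\[
L^{n-i}\cdot\zeta_i\leq mM\cdot L^{n-i}\cdot\zeta_{i-1}\leq m(3n+2)L^{n-i+1}\cdot\zeta_{i-1}.
\]
Finally $\zeta_c=\ell(R/(g_1,\dots,g_c))[Z]$ and $L^{n-c}\cdot Z\geq1$. The bound follows.
\end{proof}

\section{Frobenius morphism}

We need two preparations in characteristic zero.

\begin{lem}\label{lem: jets}
Let $(X,B)$ be a projective pair of dimension $n$ and let $L$ be a numerical polarization at $x$. Then there are a smooth point $y\in X$ and positive integers $d,s$ with $d\leq 2ns$ such that $dL$ is Cartier and separates $s$-jets at $y$.
\end{lem}

\begin{proof}
The Chow varieties of $X$ have countably many irreducible components. They are projective, so the cycles of each component sweep out a closed subset of $X$. If this subset is $X$, then one of the cycles passes through $x$, and so all of them have $L$-degree at least $1$. Hence $L^{\dim Z}\cdot Z\geq1$ for all subvarieties $Z$ through a very general point. By the theorem of Ein, K\"uchle and Lazarsfeld \cite[Theorem~3.1]{EKL95}, applied to a Cartier multiple of $L$, this implies $\varepsilon(L,y)\geq1/n$ for very general $y$. Now use the description of Seshadri constants by separation of jets \cite[Theorem~5.1.17]{Laz04}.
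\end{proof}

\begin{lem}\label{lem: not psef}
In the setting of Lemma~\ref{lem: key}, let $\pi\colon W\to X$ be a projective resolution on which $E$ is a divisor. Then $2n^2\pi^*L+\frac12K_W-\tau E$ is not pseudo-effective.
\end{lem}

\begin{proof}
Otherwise there is an effective $\Qq$-divisor
\[
G\sim_\Qq(2n^2+\tfrac14)\pi^*L+\tfrac12K_W-\tau E.
\]
Write $K_W+B_W=\pi^*(K_X+B)$. The divisor $G+\tau E+\frac12B_W$ is $\Qq$-linearly equivalent to a pull-back from $X$, so it is the pull-back of its push-forward $D$. Here $D$ is effective and
\[
D\sim_\Qq(2n^2+\tfrac14)L+\tfrac12(K_X+B).
\]
Since $(2n^2+1)L-D$ is ample, $\ord_E(D)\leq(2n^2+1)T(E)$. On the other hand,
\[
\ord_E(D)\geq\tau+\tfrac12(1-A(E))>\tau-A(E).
\]
This contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: key}]
Put $v=\ord_E$, $\mu=v(\mm)$ and $\ell_0=\ell(R/(g_1,\dots,g_c))$. Choose $h\in\mm$ with $v(h)=\mu$. Take $y,d,s$ as in Lemma~\ref{lem: jets} and put $H=dL$. Take $\pi\colon W\to X$ as in Lemma~\ref{lem: not psef}. By \cite[Theorem~2.2]{BDPP13}, there is a curve class $\gamma$ on $W$, the push-forward of a complete intersection of ample divisors on a smooth projective modification $W'\to W$, such that
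\begin{equation}\label{eq: gamma}
\big(2n^2\pi^*L+\tfrac12K_W-\tau E\big)\cdot\gamma<0.
\end{equation}

\medskip\noindent\emph{Step 1. Reduction modulo $p$.}
Spread out these finitely many data over a finitely generated subring of $\mathbb C$, and pass to the geometric fiber over a general closed point. We keep the same notation. Over this algebraically closed field of characteristic $p>0$, the following statements hold.
\begin{itemize}
\item $X$ is integral, $W$ and $W'$ are smooth, and $W'\to W\to X$ are birational. The divisor $E$ is prime and its image $Z$ has codimension $c$.
\item $y$ is a smooth point at which $H$ separates $s$-jets.
\item $h$ and the $g_i$ lie in $R=\Oo_{X,Z}$, with $v(h)=\mu$ and $v(g_i)\geq\beta$.
\item $\ell(R/(g_1,\dots,g_c))\leq\ell_0$. To see this, spread out a filtration with $\ell_0$ quotients $\Oo_Z$ on an open set meeting $Z$.
\item \eqref{eq: gamma} holds, and $\gamma$ is non-negative on all effective divisors of $W$, because the divisors defining it remain ample.
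\end{itemize}
No other property of the reduction will be used.

\medskip\noindent\emph{Step 2. A determinant.}
Let $q$ be a large power of $p$ and let $\mathrm F$ be the absolute $q$-th power Frobenius morphism. Put $l=\lceil nq/s\rceil$. Multiplying sections shows that $lH$ separates $ls$-jets at $y$. Let $\mm_y^{[q]}$ be the ideal generated by the $q$-th powers of elements of $\mm_y$. It contains $\mm_y^{nq}$, so there are sections $t_1,\dots,t_{q^n}\in H^0(X,lH)$ which form a basis of $\Oo_X(lH)\otimes\Oo_{X,y}/\mm_y^{[q]}$. This space is the fiber of $\mathrm F_*\Oo_X(lH)$ at $y$. Therefore
\[
\Phi\colon\Oo_W^{\oplus q^n}\longrightarrow\mathcal F:=\mathrm F_*\Oo_W(l\pi^*H),\qquad (a_i)\longmapsto\sum_i a_i^qt_i,
\]
is a generically bijective map of vector bundles of rank $q^n$. Let $\Theta$ be the zero divisor of its determinant.

The bundle $\mathrm F^*\mathcal F$ is filtered by the powers of the ideal of the diagonal. The associated graded bundle is $\Oo_W(l\pi^*H)$ tensored with the quotient of the algebra $\operatorname{Sym}^\bullet\Omega_W$ by the $q$-th powers of one-forms. Locally this quotient has a basis of monomials with exponents in $\{0,\dots,q-1\}^n$. Hence
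\[
q\,c_1(\mathcal F)=c_1(\mathrm F^*\mathcal F)\equiv q^n\Big(l\pi^*H+\frac{q-1}{2}K_W\Big),
\]
that is,
\[
\frac{\Theta}{q^n}\equiv\frac{ld}{q}\pi^*L+\frac{q-1}{2q}K_W.
\]
As $q\to\infty$, the number $ld/q$ tends to $nd/s\leq2n^2$. So \eqref{eq: gamma} gives $(\Theta-\tau q^nE)\cdot\gamma<0$ for large $q$. This divisor is then not effective, which means that
\begin{equation}\label{eq: order}
\ord_E(\Theta)<\tau q^n.
\end{equation}

\medskip\noindent\emph{Step 3. Elementary divisors.}
Trivialize $H$ at the generic point of $Z$, so that $t_i\in R$. Let $S=\Oo_{W,E}$, with uniformizer $\varpi$ and residue field $\kappa$. There are $S$-bases $(u_i)$ of $S^{\oplus q^n}$ and $(w_i)$ of $\mathrm F_*S$ such that $\Phi(u_i)=\varpi^{e_i}\cdot w_i$ with $e_i\geq0$. By \eqref{eq: order}, $\sum e_i<\tau q^n$. So fewer than half of the $e_i$ are at least $2\tau$. Let $U\subseteq\kappa^{\oplus q^n}$ be spanned by the reductions of the corresponding $u_i$. Choose a set $I$ of standard coordinates such that $\kappa^{\oplus I}$ is a complement of $U$. Then $|I|>q^n/2$.

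We claim that for $a=(a_i)\in S^{\oplus I}$,
\begin{equation}\label{eq: no cancellation}
\min_{i\in I}v(a_i)<2\tau\quad\Longrightarrow\quad v\Big(\sum_{i\in I}a_i^qt_i\Big)<4\tau q.
\end{equation}
Let $j$ be the minimum on the left. The reduction of $\varpi^{-j}a$ is a nonzero vector of $\kappa^{\oplus I}$, so it is not in $U$. Hence $\varpi^{-j}a$ has a unit coefficient at some $u_k$ with $e_k<2\tau$. It follows that
\[
\Phi(a)\notin\varpi^{j+e_k+1}\cdot\mathrm F_*S=\mathrm F_*\big(\varpi^{q(j+e_k+1)}S\big).
\]
As $j+e_k+1<4\tau$, this proves \eqref{eq: no cancellation}.

\medskip\noindent\emph{Step 4. Comparison of lengths.}
Put $r=\lceil4\tau q/\beta\rceil$ and consider the ideals
\[
J=(g_1^r,\dots,g_c^r),\qquad\mathfrak a=\{a\in R\mid v(a)\geq2\tau\}
\]
of $R$. Every element of $J$ has value at least $4\tau q$. By \eqref{eq: no cancellation}, the kernel of the $R$-linear map $R^{\oplus I}\to\mathrm F_*(R/J)$ induced by $\Phi$ is contained in $\mathfrak a^{\oplus I}$. The residue field of $R$ has degree $q^{n-c}$ over its subfield of $q$-th powers. Therefore
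\[
\frac{q^n}{2}\,\ell(R/\mathfrak a)\leq\ell\big(\mathrm F_*(R/J)\big)=q^{n-c}\,\ell(R/J)\leq q^{n-c}r^c\ell_0.
\]
The powers of $h$ have values $0,\mu,2\mu,\dots$, so $\ell(R/\mathfrak a)\geq2\tau/\mu$. Dividing by $q^n$ and letting $q\to\infty$, we obtain $\tau/\mu\leq(4\tau/\beta)^c\ell_0$.
\end{proof}

\section{Total Cartier index}

We write $\mathcal I_Z$ for the ideal sheaf of a subvariety $Z$.

\begin{thm}\label{thm: threshold}
Let $(X,B)$ be a projective klt pair of dimension $n$ and let $L$ be a numerical polarization at $x$. Let $0<\delta\leq1$ be such that
\begin{equation}\label{eq: delta}
A(E)\geq\delta\ord_E(\mathcal I_Z)
\end{equation}
for every prime divisor $E$ over $X$ whose center $Z$ contains $x$. Put $C_0=32(2n^2+3)(3n+2)$. Then every effective $\Qq$-divisor $D\sim_\Qq L$ satisfies
\[
\lct_x(X,B;D)\geq\left(\frac{\delta}{C_0L^n}\right)^{3\cdot n!}.
\]
\end{thm}

\begin{proof}
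Put $V=L^n\geq1$ and define
\[
a_0=1,\qquad a_c=\frac{\delta}{V}\left(\frac{a_{c-1}}{C_0}\right)^c\quad(1\leq c\leq n).
\]
For $c\geq 1$ we have $a_c\leq\delta$ and $a_c\leq a_{c-1}/8$. We show by induction on $c\geq1$ that
\begin{equation}\label{eq: induction}
A(E)\geq a_cT(E)
\end{equation}
whenever the center $Z$ of $E$ contains $x$ and has codimension $c$.

Suppose that this holds in smaller codimension and fails for $E$. Write $A=A(E)$, $T=T(E)$ and $a=a_{c-1}$. By \eqref{eq: delta}, $\delta\leq A<a_cT$. In particular $T>1$ and $T>A$.

Choose $0\leq D_0\sim_\Qq L$ with $\ord_E(D_0)\geq T/2$, and a rational number $\lambda$ with $a/2\leq\lambda<a$. By induction, every prime divisor over $X$ whose center strictly contains $Z$ has positive log discrepancy for $(X,B+\lambda D_0)$. For $c=1$ there is no such divisor. On the other hand,
\[
b:=\ord_E(\lambda D_0)-A\geq\frac{aT}{4}-a_cT\geq\frac{aT}{8}.
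\]
So $Z$ is an irreducible component of $\Nklt(X,B+\lambda D_0)$. Let $m$ and $g_1,\dots,g_c$ be given by Lemma~\ref{lem: parameters}.

Put $\tau=\lceil(2n^2+1)T+A\rceil$, so that $T\leq\tau\leq(2n^2+3)T$. By \eqref{eq: delta} and Lemma~\ref{lem: key} with $\beta=mb$,
\[
\frac{\delta T}{A}\leq\frac{\tau}{\ord_E(\mathcal I_Z)}\leq\left(\frac{4\tau}{mb}\right)^cm^c(3n+2)^cV\leq\left(\frac{C_0}{a}\right)^cV.
\]
This says that $A\geq a_cT$, a contradiction. Thus \eqref{eq: induction} holds, and so $\lct_x(X,B;D)\geq a_n$.

Finally put $u=\delta/(C_0V)$. Then $a_0/C_0\geq u$ and $a_c/C_0=u(a_{c-1}/C_0)^c$. Hence $a_c/C_0\geq u^{k_c}$, where $k_0=1$ and $k_c=1+ck_{c-1}$. As $k_n=\sum_{j=0}^nn!/j!<3\cdot n!$, the theorem follows.
\end{proof}

To choose $\delta$ uniformly we use the following result. It is the main theorem of \cite{OAI26} in the case where the Fano type contraction is the identity.

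\begin{thm}[\cite{OAI26}]\label{thm: Cartier section}
For every positive integer $n$ and every $\epsilon>0$ there is $0<\delta\leq 1$ with the following property. If $(X,B)$ is an $\epsilon$-lc pair with $1\leq\dim X\leq n$ and $z\in X$ is a closed point, then on a neighborhood of $z$ there is an effective Cartier divisor $G$ through $z$ such that $(X,B+\delta G)$ is lc.
\end{thm}

\begin{lem}\label{lem: delta}
With $\delta$ as in Theorem~\ref{thm: Cartier section}, inequality \eqref{eq: delta} holds for every prime divisor $E$ over a projective $\epsilon$-lc pair $(X,B)$ of dimension $n$.
\end{lem}

\begin{proof}
Let $Z$ be the center of $E$, and let $W\to X$ be a log resolution of $(X,B)$ and $\mathcal I_Z$ on which $E$ is a divisor. Let $X'$ be the intersection of $\dim Z$ general very ample divisors, let $B'=B|_{X'}$, and let $W'$ be the preimage of $X'$ in $W$. By Bertini's theorem and adjunction, $(X',B')$ is $\epsilon$-lc and $X'\cap Z$ is a nonempty reduced finite set. A component $E'$ of $E\cap W'$ lies over a point $z$ of this set and satisfies
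\[
A_{X',B'}(E')=A(E),\qquad\ord_{E'}(\mm_z)=\ord_E(\mathcal I_Z).
\]
If $G$ is given by Theorem~\ref{thm: Cartier section} for $z\in(X',B')$, then
\[
A_{X',B'}(E')\geq\delta\ord_{E'}(G)\geq\delta\ord_{E'}(\mm_z).\qedhere
\]
\end{proof}

The last lemma is well known. We include the short argument.

\begin{lem}\label{lem: volume}
Let $(X,B)$ be a projective klt pair of dimension $n$, let $x\in X$ be a closed point, and let $L$ be a nef and big $\Qq$-divisor. Suppose that $\lct_x(X,B;D)\geq\alpha>0$ for all $0\leq D\sim_\Qq L$. Then $\hvol(x,X,B)\geq\alpha^nL^n$, and every $\Qq$-Cartier Weil divisor has Cartier index at most $n^n/(\alpha^nL^n)$ at $x$.
\end{lem}

\begin{proof}
The local volume is the infimum of $\lct_x(X,B;\mathfrak b)^n\,e(\mathfrak b)$ over the $\mm_x$-primary ideals $\mathfrak b$, where $e$ is the Hilbert--Samuel multiplicity \cite{Liu18,LLX20}. Let $t>0$ be rational with $t^ne(\mathfrak b)<L^n$. For large and divisible $k$ we have $h^0(X,kL)>\ell(\Oo_X/\mathfrak b^{kt})$, so a nonzero section of $kL$ lies in $\mathfrak b^{kt}$. This gives $\lct_x(X,B;\mathfrak b)\geq t\alpha$, and the first assertion follows. The Cartier index at $x$ is at most $n^n/\hvol(x,X,B)$ by \cite[Corollary~1.4]{XZ21}.
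\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemma~\ref{lem: delta} and Theorem~\ref{thm: threshold}, (1) holds with $C=C_0/\delta$. Since $L^n\geq1$, Lemma~\ref{lem: volume} gives (2) and (3). If all local Cartier indices are at most an integer $r$, then the total Cartier index divides $r!$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: CY}]
By the global ACC \cite[Theorem~1.5]{HMX14}, $X$ is $\epsilon$-lc for some $\epsilon>0$ depending only on $n$, see \cite[Lemma~2.48]{Bir19}. Put $x=f(y)$ and $\sigma=\sigma(X,x)$. Choose an ample $\Qq$-divisor $L$ with $\varepsilon(L,x)\geq\frac{\sigma}{2}(L^n)^{1/n}$, and rescale it so that $1\leq\varepsilon(L,x)\leq2$. Then $L^n\leq(4/\sigma)^n$, and $L$ is a numerical polarization at $x$ by \cite[Proposition~5.1.9]{Laz04}.

By the negativity lemma $K_Y=f^*K_X$. Every effective $\Qq$-divisor $D_Y\sim_\Qq f^*L$ is pulled back from $X$. So Theorem~\ref{thm: main}(1) gives
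\[
\lct_y(Y;D_Y)\geq\big(C(4/\sigma)^n\big)^{-3\cdot n!}.
\]
Now apply Lemma~\ref{lem: volume} to $f^*L$.
\end{proof}

\section{Examples and open problems}

The examples below compare numerical boundedness with boundedness, and show that neither condition in Definition~\ref{defn: numerical} can be omitted.

\begin{exmp}
An ample Cartier divisor $L$ such that $L-(K_X+B)$ is nef is a numerical polarization at every point. In this case Theorem~\ref{thm: main} bounds the local Cartier indices by a polynomial in $L^n$ whose degree depends only on $n$. This applies, for instance, to $L=K_X$ on a canonically polarized variety with Gorenstein canonical singularities.
\end{exmp}

\begin{exmp}\label{ex: Kummer}
Let $(A_d,H)$ be a very general polarized abelian variety of type $(1,\dots,1,d)$ and dimension $n\geq2$. The quotient $X_d=A_d/\{\pm1\}$ has canonical singularities and $K_{X_d}\equiv0$. By \cite{Bau98}, the Seshadri constant of $H$ is at least $\frac14(H^n)^{1/n}$. Choose a rational number $t$ with $8\leq t(H^n)^{1/n}\leq9$, and a $\Qq$-divisor $L$ on $X_d$ whose pull-back is numerically equivalent to $tH$. Then $L$ is a numerical polarization at every point and $L^n\leq9^n$. So the $X_d$ are numerically bounded. They are not bounded, because every ample Cartier divisor on $X_d$ has volume at least $n!\,d/2$.
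\end{exmp}

\begin{exmp}\label{ex: necessary}
\begin{enumerate}
\item Let $S$ be a projective toric surface whose only singular point $x$ has type $A_k$. It carries a Weil divisor of index $k+1$. Take a general pencil in a sufficiently ample linear system. Its member through $x$ is irreducible. Let $X\to S$ be the blow-up of all base points but one. The class $L_0$ of the transformed pencil is nef, has $L_0^2=1$, and has positive integral degree on every curve through $x$. Adding a small ample class, we get an ample $\Qq$-divisor $L$ with $L^2\leq2$ which satisfies Definition~\ref{defn: numerical}(2). So condition (1) is needed.

\item Let $X$ be the Weierstrass model of the elliptic modular surface of level $k\geq5$. It has Du Val singularities, and a suitable torsion section has Cartier index $k$. As $K_X$ is nef and $K_X^2=0$, there is an ample $\Qq$-divisor $L$ with $L-K_X$ ample and $1\leq L^2\leq2$. So condition (2) is needed.
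\end{enumerate}
\end{exmp}

In Example~\ref{ex: necessary}(2) the curves of small degree are the fibers, which cover $X$. The proof of Lemma~\ref{lem: key} uses the degree condition only for subvarieties through a very general point. Special subvarieties enter only in Section~2.

\begin{Prbm}
Does Theorem~\ref{thm: main}(3) hold, with some bound depending only on $n$, $\epsilon$ and $L^n$, if Definition~\ref{defn: numerical}(2) is required only for subvarieties through a very general point of $X$?
\end{Prbm}

For bounded families, \cite{HJ25} needs no $\epsilon$-lc hypothesis, so Theorem~\ref{thm: main} does not contain that result.

\begin{Prbm}
Is the total Cartier index bounded on every numerically bounded collection of klt varieties?
\end{Prbm}

By Corollary~\ref{cor: CY}, a positive answer to the last problem would settle both parts of \cite[Problem~4.9]{HJ25}.

\begin{Prbm}
Is there $\sigma_n>0$ such that every projective klt Calabi--Yau variety $Y$ of dimension $n$ has a birational morphism onto a normal projective variety $X$ with $\sigma(X,x)\geq\sigma_n$ for all closed points $x\in X$?
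\end{Prbm}

\begin{thebibliography}{BCHM10}

\bibitem[Bau98]{Bau98} T.~Bauer, \emph{Seshadri constants and periods of polarized abelian varieties}, Math. Ann. \textbf{312} (1998), 607--623.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

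\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HJ25]{HJ25} J.~Han and C.~Jiang, \emph{Total Cartier index of a bounded family}, arXiv preprint, 2025.

\bibitem[HLQ23]{HLQ23} J.~Han, Y.~Liu and L.~Qi, \emph{ACC for local volumes and boundedness of singularities}, J. Algebraic Geom. \textbf{32} (2023), 519--583.

\bibitem[HQZ25]{HQZ25} J.~Han, L.~Qi and Z.~Zhuang, \emph{Boundedness in general type MMP}, arXiv preprint, 2025.

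\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LLX20]{LLX20} C.~Li, Y.~Liu and C.~Xu, \emph{A guided tour to normalized volume}, in Geometric analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020, 167--219.

\bibitem[LGS+26]{LGS26} J.~Liu, G.~Gao, Z.~Sun et al., \emph{Danus: orchestrating mathematical reasoning agents with fact-graph memory}, arXiv:2607.06447.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[MS14]{MS14} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

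\bibitem[OAI26]{OAI26} OpenAI, \emph{Uniform Cartier sections for Fano type contractions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SV86]{SV86} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986), 1--19.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[Xu26]{Xu26} K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi--Yau varieties}, arXiv:2611.30618v3.

\end{thebibliography}

\end{document}
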